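\documentclass[10pt,aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{result}{Result}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Emergent Einstein equations from a Euclidean scalar-tensor theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a theory without time imitate general relativity beyond the weak-field approximation? Feng, Mukohyama and Carloni found that a renormalizable scalar-tensor theory on a Riemannian manifold has Lorentzian tensor modes at linear order about flat space. We extend this to the full nonlinear equations and to curved backgrounds without symmetry. The long-distance limit is a Lorentzian system that reduces to Einstein gravity with dust when one coupling $\nu$ vanishes. We prove that, near any point, every analytic solution of this system is a limit of exact Riemannian solutions, on a region that does not shrink with the Planck length. In particular, every analytic vacuum spacetime, including Kerr, is locally reproduced with error $O(\ep^2+|\nu|)$, where $\ep$ is the Planck length in units of the macroscopic scale. For analytic asymptotically de Sitter data, and for $\ep$ outside an exponentially small set, we also construct solutions that cover a whole closed spatial section for infinite time. In these, a regularity condition at infinity fixes all the massive modes.
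\end{abstract}

\maketitle

\section{Introduction}

Our evidence that spacetime is Lorentzian comes from long distances, where fields obey hyperbolic equations. It is therefore conceivable that the underlying metric is positive definite and that time is an effective notion. Mukohyama and Uzan \cite{MU} realized this idea with a shift-symmetric clock field $\varphi$, whose gradient singles out a direction and makes an effective metric Lorentzian. Ref.~\cite{M13} embedded the mechanism in a four-derivative theory, whose renormalizability was studied in \cite{MO}.

Two kinds of evidence suggest that gravity in this theory looks Lorentzian. The first comes from dropping the higher-derivative terms in the field equations. This leaves a Horndeski theory \cite{M13}, in which homogeneous cosmologies with an emergent big bang were recently constructed \cite{FMU}. The second is the work of Feng, Mukohyama and Carloni \cite{FMC}, who kept every term and linearized about flat space. They found a tensor mode with a Lorentzian dispersion relation at low momenta, and argued that the other modes can be controlled by boundary conditions. They left curved backgrounds, and black holes in particular, as an open problem.

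Neither approach shows that the full theory has solutions resembling a given curved spacetime. The obstacle is the set of Euclidean modes with masses of order $M_{\rm Pl}$. These grow like $e^{M_{\rm Pl}t}$, so the Cauchy--Kovalevskaya theorem, applied directly, gives control for only about one Planck time.

In this article we construct such solutions for the untruncated nonlinear equations. We identify the long-distance limit (Result~\ref{R1}) and show that each of its analytic solutions is attained on a macroscopic region (Result~\ref{R2}). The dispersion relations of \cite{FMC} then hold on all these curved backgrounds. We also prove a version that is global in space and toward the future, in which a boundary condition determines the massive modes (Result~\ref{R3}).

The limiting system is not new. It is the mimetic model of \cite{CMV}, which is equivalent to the infrared limit of projectable Ho\v{r}ava gravity \cite{Hor,M09,Ram}, and its formal relation to ghost condensation \cite{GC} is well known \cite{BPS,Ram}. Our contribution is the existence of exact solutions that converge to it. The closest rigorous results we know concern scalar fields: the removal of a heavy field from a hyperbolic theory \cite{RW}, and the approximation of nonlinear waves by minimizers of a weighted functional \cite{ST}. We use majorant algebras in the style of \cite{Wag}, the expansion of \cite{Sta,FG} (which converges for analytic data in general relativity \cite{Ren,Kic}), and Siegel's method for small divisors \cite{Sie}.

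Section~\ref{sec:Theory} sets up the field equations and section~\ref{sec:Limit} takes their long-distance limit. Local solutions are constructed in section~\ref{sec:Local} and solutions extending to infinity in section~\ref{sec:Global}. Section~\ref{sec:Disc} discusses the results and their limitations.

\section{Theory}\label{sec:Theory}

\subsection{The action and its couplings}

We use units in which the Planckian constant $X_0$ of \cite{FMC} equals one. With $\varphi_a:=\nabla_a\varphi$ and $X:=\varphi^a\varphi_a$, the Lagrangian is, up to a topological term,\footnote{Eq.~(6) of \cite{FMC} prints the coefficient of $G^{ab}\varphi_a\varphi_b$ as $\gamma_0$. The quadratic actions and numerical examples there correspond to $-2\gamma_0$, as in \cite{M13}, and we follow that normalization. We drop the subscripts on $\alpha_0,\beta_0,\gamma_0,\nu_1$.}
\begin{equation}\label{L}
L=P_0+(X-1)^2-ZR-\frac{\eta}{4}R^2+\frac{C_{abcd}C^{abcd}}{2\lambda}
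-2\gamma G^{ab}\varphi_a\varphi_b+\alpha(\Box\varphi)^2+\beta\varphi_{ab}\varphi^{ab}.
\end{equation}
We collect the couplings in $\xi:=(Z,\eta,\lambda,\alpha,\beta,\gamma)$ and define
\begin{equation}
\nu:=\alpha+\beta,\quad \kappa:=2\gamma+\beta,\quad \mu_2:=\gamma-Z,\quad \mu_3:=\beta+\gamma+Z,\quad m:=\nu-\tfrac23\mu_3 .
\end{equation}
In the notation of \cite{FMC}, $m=\mu_7/3$. We call $\xi$ \emph{admissible} if
\begin{equation}\label{adm}
\mu_2>0,\qquad \mu_3>0,\qquad m\,\eta\,\lambda\neq0,\qquad (\nu,\,4\eta+\alpha^2)\neq(0,0).
\end{equation}
The first two conditions are those of \cite{FMC} for a healthy Lorentzian tensor mode. The others hold generically, and no sign is required of any mass.

The admissible set includes theories with arbitrarily small $\nu>0$ whose Lagrangian is bounded below. Let a hat denote a trace-free part. Modulo total derivatives, the four-derivative part of \eqref{L} is
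\[
X^2+\frac{\hat R_{ab}\hat R^{ab}}{\lambda}-\Big(\frac\eta4+\frac1{12\lambda}\Big)R^2-\kappa\hat R^{ab}\varphi_a\varphi_b+\Big(\frac\kappa4-\frac\beta2\Big)XR+\nu(\Box\varphi)^2 .
\]
For $\nu\ge0$, small $\lambda>0$ and large $-\eta$, this is at least a positive multiple of $X^2+R^2$, which dominates the remaining terms.

\subsection{Reformulation of field equations}

To describe fields that vary over a length $1/\ep$, we substitute $g_{ab}\to\ep^{-2}g_{ab}$, $\varphi=\tau/\ep$ and $P_0=\ep^2p$. After an integration by parts the action is proportional to $S=\int d^4x\sqrt{g}\,\mathcal L$, where
\begin{equation}\label{Leps}
\begin{aligned}
\mathcal L&=\ep^{-2}(X-1)^2+\mathcal L_0+\ep^2\Big(\frac{C_{abcd}C^{abcd}}{2\lambda}-\frac\eta4R^2\Big),\\
\mathcal L_0&:=p-\big(Z+\tfrac12\beta X\big)R-\kappa G^{ab}\tau_a\tau_b+\nu(\Box\tau)^2,
\end{aligned}
\end{equation}
and now $X=\tau^a\tau_a$. With $\sigma:=2(X-1)/\ep^2$, the equations from varying $g^{ab}$ and $\tau$ are
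\begin{align}
E_{ab}&:=E^{(0)}_{ab}+\sigma\tau_a\tau_b-\tfrac18\ep^2\sigma^2g_{ab}+\ep^2E^{(1)}_{ab}=0,\label{E}\\
\cS&:=\nabla_aJ^a=0,\qquad J^a:=J_1^a-\nu\nabla^a\Box\tau,\qquad J_1^a:=\big(\sigma-\tfrac12\beta R\big)\tau^a-\kappa G^{ab}\tau_b.\label{J}
\end{align}
The tensor $E^{(0)}_{ab}$ comes from $\mathcal L_0$, and involves derivatives of $g$ up to second order and of $\tau$ up to third order. The tensor $E^{(1)}_{ab}$ comes from the curvature-squared terms, and each of its terms has four derivatives in total.

Diffeomorphism invariance gives the identity
\begin{equation}\label{Bianchi}
\nabla^aE_{ab}=\cS\,\tau_b .
\end{equation}
We will work in Gaussian coordinates, $g=dt^2+h_{ij}dx^idx^j$. If $E_{ij}=0$ and $\cS=0$, the identity becomes
\begin{equation}\label{prop}
\pa_t(\sqrt h\,E_{ti})=0,\qquad \pa_t(\sqrt h\,E_{tt})=-\pa_i(\sqrt h\,h^{ij}E_{tj}),
\end{equation}
so the constraints $E_{ti}=E_{tt}=0$ need only be imposed once.

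The effective metric is that of \cite{FMC} with $X_C=1/(1+c^2)$:
\begin{equation}\label{eff}
\bg_{ab}:=g_{ab}-(1+c^2)\tau_a\tau_b,\qquad c^2:=\mu_2/\mu_3 .
\end{equation}

\section{Long-distance limit}\label{sec:Limit}

\subsection{Limit equations}

Suppose that solutions of \eqref{E}, at fixed couplings, converge in $C^4$ as $\ep\to0$ to a smooth Riemannian metric and clock. Then $E^{(0)}$ and $E^{(1)}$ stay bounded. Contracting \eqref{E} twice with a unit vector orthogonal to $\tau_a$ shows that $\ep^2\sigma^2$ is bounded, so $X\to1$. The trace of \eqref{E} then shows that $\sigma$ is bounded, and hence that it converges. The limit satisfies
\begin{equation}\label{lim}
X=1,\qquad E^{(0)}_{ab}+\sigma\tau_a\tau_b=0 .
\end{equation}
Equivalently, $\int\sqrt g\,\mathcal L_0$ is stationary under the variations of $g$ that preserve $X=1$.

With $\tau$ as a coordinate, these variations keep the lapse equal to one and leave the shift and $h_{ij}$ free. Let $K_{ij}$ be the extrinsic curvature of the level sets and $\mathcal R$ their scalar curvature. Then
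\[
\Box\tau=K,\qquad 2G^{ab}\tau_a\tau_b=K^2-K_{ij}K^{ij}-\mathcal R,\qquad R\simeq\mathcal R-K_{ij}K^{ij}+K^2,
\]
where $\simeq$ denotes equality up to a total derivative. Therefore
\begin{equation}\label{ADM}
\mathcal L_0\simeq\mu_3(K_{ij}K^{ij}-K^2)+\nu K^2+\mu_2\mathcal R+p .
\end{equation}

The metric $\bg$ is Lorentzian, with the same shift and spatial metric and with lapse $c$. Its unit normal $n_a=-c\tau_a$ has expansion $\theta=K/c$. Thus \eqref{ADM} is the ADM form of $\mu_2(\mathbf R-2\Lambda+\zeta\theta^2)$, where $\mathbf R$ is the scalar curvature of $\bg$ and
\[
\Lambda:=-p/(2\mu_2),\qquad \zeta:=\nu/\mu_3 .
\]
Varying this action, with a multiplier $\rho$ for the condition on the lapse, gives the following.

\begin{result}\label{R1}
In any such limit $\bg$ is Lorentzian, $n_a=-c\tau_a$ is a unit timelike covector, and for some function $\rho$
\begin{equation}\label{Ein}
\mathbf G_{ab}+\Lambda\bg_{ab}=\rho\,n_an_b+\zeta\Big[2n_{(a}\pa_{b)}\theta-\bg_{ab}\big(n^d\pa_d\theta+\tfrac12\theta^2\big)\Big].
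\end{equation}
This system is equivalent to \eqref{lim}. For $\nu=0$ it is Einstein's equation with irrotational dust.
\end{result}

\subsection{Tensor and scalar sectors}

In Gaussian coordinates with $\tau=t$, the principal part of the equation for a perturbation $u_{ij}$ of $h_{ij}$ follows from \eqref{ADM}:
\[
\tfrac12\big[\ddot u_{ij}-(1-\zeta)h_{ij}\ddot u\big]+c^2\,\delta\mathcal G_{ij}.
\]
Here $u$ is the trace and $\mathcal G_{ij}$ is the Einstein tensor of $h_{ij}$.

Take a mode $e^{i(kx-\omega t)}$ in an orthonormal frame. The components $u_{xi}$ do not contribute to $\delta\mathcal G_{ij}$, so the two vector components each give a factor $\omega^2$. A transverse trace-free perturbation has $\delta\mathcal G_{ij}=k^2u_{ij}/2$. The perturbation $u_{yy}=u_{zz}=2\Psi$ has $\delta\mathcal G_{yy}=\delta\mathcal G_{zz}=-k^2\Psi$, and it mixes only with $u_{xx}$. The determinant of the symbol is therefore proportional to
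\begin{equation}\label{char}
\omega^6\,(\omega^2-c^2k^2)^2\,\big[(2-3\zeta)\omega^2-\zeta c^2k^2\big].
\end{equation}
The last two factors are the tensor and massless scalar dispersion relations that follow from Eqs.~(12) and (43) of \cite{FMC} at low momenta.

\section{Exact solutions about a curved background}\label{sec:Local}

We now prove the converse of Result~\ref{R1}. The plan is to invert the linearized equations in a space of power series, with bounds independent of $\ep$ and $\nu$, and then to iterate. The norm is chosen so that the size of $\pa_t$ jumps over each of the large masses.

Fix admissible couplings $\xi_*$. Throughout, $\xi$ lies in a small compact neighborhood of $\xi_*$, $\ep$ is small, and $C$ denotes constants independent of both. We write $f\asymp f'$ if $f/C\le f'\le Cf$.

\subsection{Linearized equations}

We set
\begin{equation}
h_{ij}=\delta_{ij}+u_{ij},\qquad \tau=t+\ep^2\dot\psi,\qquad U:=(u_{ij},\psi),
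\end{equation}
so that $\sigma=4\ddot\psi+2\ep^2(\ddot\psi^2+h^{ij}\pa_i\dot\psi\,\pa_j\dot\psi)$. Inspection of \eqref{E} and \eqref{J} gives the following property.

\begin{quote}
(P) The quantities $E_{ab}$ and $\sqrt h\,\nabla^a\Box\tau$ are convergent power series in $\pa^{\le2}U$ and $\ep^2\pa^{\le4}U$. The quantity $\sqrt h\,J_1^a$ is a convergent power series in $\pa^{\le2}U$ alone. All are polynomial in $\ep^2$, $p$, $1/\lambda$ and the other couplings.
\end{quote}

In this subsection we linearize about $U=0$ with $p=0$. From \eqref{J} and $\pa_aG^{ab}=0$,
\begin{equation}\label{St}
\cS=\pa_t\tilde\cS,\qquad \tilde\cS:=4\ddot\psi-\tfrac12\beta\,(\pa^i\pa^ju_{ij}-\Box u)-\nu\Box\big(\tfrac12u+\ep^2\Box\psi\big).
\end{equation}

For fields that depend only on $t$, we have to first order
\[
K_{ij}=\tfrac12\dot u_{ij},\qquad R=-\ddot u,\qquad X-1=2\ep^2\ddot\psi,\qquad \Box\tau=\tfrac12\dot u+\ep^2\dddot\psi,
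\]
and $C_{abcd}C^{abcd}=\frac12\ddot{\hat u}_{ij}\ddot{\hat u}_{ij}$ to second order. Using \eqref{ADM}, the quadratic Lagrangian is
\[
\tfrac14\Big(\mu_3\dot{\hat u}_{ij}\dot{\hat u}_{ij}+\frac{\ep^2}{\lambda}\ddot{\hat u}_{ij}\ddot{\hat u}_{ij}\Big)+\frac m4\dot u^2+\ep^2\Big(4\ddot\psi^2-\alpha\ddot u\ddot\psi-\frac\eta4\ddot u^2\Big)+\nu\ep^4\dddot\psi^{\,2}.
\]
With $s:=\ep^2\pa_t^2$, define
\begin{equation}\label{Q}
\begin{aligned}
Q_{ij}&:=\tfrac12(\mu_3-s/\lambda)\hat u_{ij}+\tfrac12\delta_{ij}Q_1,\\
Q_1&:=(m+\eta s)u+2\alpha s\psi,\qquad Q_0:=-\tfrac12\alpha u+(4-\nu s)\psi .
\end{aligned}
\end{equation}
For general fields, the linearized equations are then
\begin{equation}\label{lin}
\begin{aligned}
E_{ij}&=\pa_t^2Q_{ij}+O(\pa_x^2),&\tilde\cS&=\pa_t^2Q_0+O(\pa_x^2),\\
E_{ti}&=-\pa_t\pa^jQ_{ij}+O(\pa_x^3),\qquad&E_{tt}-\tilde\cS&=\pa^i\pa^jQ_{ij}+O(\pa_x^4),
\end{aligned}
\end{equation}
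where $O(\pa_x^r)$ denotes terms with at least $r$ spatial derivatives.

The first line follows from the Lagrangian above, from \eqref{St}, and from symmetry under $x\to-x$. The second follows from \eqref{Bianchi}, which reads $\pa_tE_{ti}=-\pa^jE_{ij}$ and $\pa_t(E_{tt}-\tilde\cS)=-\pa^iE_{ti}$. These are identities between polynomials in the derivatives, so the factor $\pa_t$ can be cancelled.

\subsection{Determinant of the scalar block}

The map $(u,\psi)\mapsto(Q_1,Q_0)$ has determinant
\begin{equation}\label{Delta}
\Delta(s)=(m+\eta s)(4-\nu s)+\alpha^2s=:4m(1-b_1s)(1-b_2s).
\end{equation}
As a check, the second example of \cite{FMC} has $(Z,\eta,\alpha,\nu,m)=(\frac14,-1,1,\frac{11}2,\frac53)$. The zeros are then $s=4Z$ and $s=160Z/33\approx4.85Z$, in agreement with the masses found there. For the trace-free block we set $b_3:=1/(\lambda\mu_3)$.

We have $b_1b_2=-\eta\nu/4m$ and $b_1+b_2=(m\nu-4\eta-\alpha^2)/4m$. By \eqref{adm}, $|b_1b_2|\asymp|\nu|$ and $|b_1|+|b_2|\asymp1$. Introduce the weights
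\begin{equation}
D_n:=1+n,\qquad A_n:=(1+\ep n)^2,\qquad B_n:=1+|\nu|A_n .
\end{equation}
Then, uniformly down to $\nu=0$,
\begin{equation}\label{gain}
\prod_{j=1,2}\big(1+\ep|b_j|^{1/2}n\big)^2\asymp A_nB_n,\qquad \big(1+\ep|b_3|^{1/2}n\big)^2\asymp A_n .
\end{equation}
We will also use $A_{n+n'}\le A_nA_{n'}$, $\ep^2D_n^2\le A_n$ and $B_n/A_n=1/A_n+|\nu|$.

\subsection{A norm adapted to the masses}

Let $\Theta:=2^9$. For each nonzero number $\ell$ among the three values $\ep|b_j|^{1/2}$, call the interval $(\Theta^{-1}/\ell,\,\Theta/\ell)$ forbidden. For $n\ge1$ set $d_n:=n\Theta^{2k_n}$. Here $k_0=0$, and $k_n$ is the least integer $\ge k_{n-1}$ for which $d_n$ is not forbidden.

Each unit increase of $k$ carries the value past one forbidden interval, which is never entered again. Hence $k_n\le3$, so $d_n/n$ is nondecreasing and $n\le d_n\le\Theta^6n$. Put $d_0:=0$, $M_0:=1$ and $M_n:=d_1\cdots d_n$.

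Let $0<\delta<1$ be a constant to be fixed later. For a power series $f$ and a positive weight $W_n$, define
\begin{equation}\label{norm}
\|f\|_W:=\sum_I|\pa^If(0)|\;\delta^{-|I'|}\,\frac{W_{|I|}}{M_{|I|}},
\end{equation}
where $I$ runs over multi-indices in $(t,x^i)$ and $I'$ is the spatial part of $I$. We write $\|f\|$ when $W=1$. Every weight used below changes by a factor of at most $\Theta/2$ from one degree to the next. The norm has four properties.

\begin{enumerate}
\item[(i)] For $W=1$ and $W=A$, we have $\|ff'\|_W\le\|f\|_W\|f'\|_W$. This follows from $\binom{I+J}{I}\le\binom{n+n'}{n}\le M_{n+n'}/(M_nM_{n'})$ for $|I|=n$ and $|J|=n'$. The last step uses the monotonicity of $d_n/n$.

\item[(ii)] On monomials of degree $n$ with $W=1$, the operator $\pa_t$ multiplies the norm by at most $d_n$, and $\pa_i$ by at most $\delta d_n$. Integration from the origin, written $\pa_t^{-1}$ or $\pa_i^{-1}$, multiplies it by $1/d_{n+1}$ or $1/(\delta d_{n+1})$. In particular $\pa_t^{-1}\pa_a$ has norm at most one for every $W$.

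\item[(iii)] If $\|f\|$ is finite, the series converges on $|t|+\sum_i|x^i|\le\Theta^{-6}$, also for complex arguments, and is bounded there by $\|f\|$. This follows from $M_n\le\Theta^{6n}n!$.

\item[(iv)] If $f$ is holomorphic on the polydisc of radius $2/\delta$ and $W_n\le D_n^4$, then $\|f\|_W\le C\sup|f|$. This follows from Cauchy's estimates and $M_n\ge n!$.
\end{enumerate}

\subsection{Integrating out the massive modes}

Let $b$ be one of the six complex numbers $\pm\ep\sqrt{b_j}$. By the construction of $d_n$, every degree $n$ falls under one of the two cases in the definition
\begin{equation}\label{Gb}
G_b:=\begin{cases}\ \ \sum_{r\ge0}(b\,\pa_t)^r&\text{on degree $n$, if } |b|d_n\le1/\Theta,\\[3pt]
-\sum_{r\ge1}(b^{-1}\pa_t^{-1})^r&\text{on degree $n$, if } |b|d_n\ge\Theta .\end{cases}
\end{equation}
In both cases $(1-b\pa_t)G_b=1$. The first line is the usual derivative expansion for a heavy field, and it terminates. The second solves the Cauchy problem, and it is used only at degrees where the Taylor coefficients are already very small.

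The first series lowers the degree and the second raises it, so each stays within its own case. By (ii), each further term has at most half the $W$-norm of the previous one. In the first case $1+|b|n\le2$ on all degrees that occur. In the second case, one factor $b^{-1}\pa_t^{-1}$ gains the weight $1+|b|n$, because $(1+|b|n)/(|b|d_n)\le2$. Hence
\begin{equation}\label{Gbound}
\|G_bf\|_{(1+|b|n)W}\le C\|f\|_W ,
\end{equation}
with $C$ independent of $\delta$.

We compose these operators and take real parts. By \eqref{gain}, this gives a right inverse of $\mu_3-s/\lambda$ that gains the weight $A$, and a right inverse $G$ of $\Delta(s)$ that gains $AB$. The scalar part of \eqref{Q} is then solved by
\[
u=(4-\nu s)GQ_1-2\alpha s\,GQ_0,\qquad \psi=\tfrac12\alpha\,GQ_1+(m+\eta s)GQ_0 .
\]
The operator $s$ costs the weight $A$, and $4-\nu s$ costs $B$. Thus \eqref{Q} has a solution, linear in the $Q$'s, with
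\begin{equation}\label{UQ}
\|U\|_{D^2A}\le C\big(\|Q_{ij}\|_{D^2}+\|Q_0\|_{D^2A/B}\big).
\end{equation}

\subsection{Solving the constraints}

Consider the linear problem
\begin{equation}\label{linprob}
E_{ij}=f_{ij},\qquad\tilde\cS=f_0,\qquad E_{ti}|_{t=0}=f_i,\qquad(E_{tt}-\tilde\cS)|_{t=0}=f_4,
\end{equation}
with the data measured by
\[
|\!|\!|f|\!|\!|:=\|f_{ij}\|+\|f_0\|_{A/B}+\delta^{-1}\|f_i\|+\delta^{-2}\|f_4\| .
\]
If the remainders in \eqref{lin} are dropped, a solution is
\[
Q_0=\pa_t^{-2}f_0,\qquad Q_{ij}=\pa_t^{-2}f_{ij}-\delta_{ij}\,t\,\pa_i^{-1}f_i+\delta_{i1}\delta_{j1}\pa_1^{-2}f_4\qquad\text{(no sum)}.
\]
By (ii) and \eqref{UQ}, the resulting $U$ obeys $\|U\|_{D^2A}\le C|\!|\!|f|\!|\!|$, with $C$ independent of $\delta$.

Each remainder in \eqref{lin} has at least two more spatial derivatives than its leading term. By (ii), the remainders contribute at most $C\delta^2\|U\|_{D^2A}$ to $|\!|\!|\cdot|\!|\!|$. For the remainder in $\tilde\cS$, this uses $A/B\le A$ on the second-order terms of \eqref{St} and $|\nu|A/B\le1$ on the fourth-order terms.

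We now fix $\delta$ small enough for a Neumann series to converge. This gives an exact solution $U=\mathbb Gf$ of \eqref{linprob}, with $\|\mathbb Gf\|_{D^2A}\le C|\!|\!|f|\!|\!|$.

\subsection{Nonlinear equations}

With the full nonlinear expressions, define
\begin{equation}
\mathbb F(U):=\Big(E_{ij},\ \pa_t^{-1}(\sqrt h\,\cS),\ E_{ti}|_{t=0},\ E_{tt}|_{t=0}\Big).
\end{equation}
By \eqref{prop}, a zero of $\mathbb F$ solves all the field equations. The values of $\mathbb F$ lie in the closed subspace of data with $f_0|_{t=0}=0$. On that subspace, $\mathbb G$ is a right inverse of the linearization $\mathbb L$ of $\mathbb F$ at $U=0$, $p=0$.

Write $\mathbb F=\mathbb L+\mathbb N$. On a small ball $\|U\|_{D^2A}\le\varrho$ we claim that
\begin{equation}\label{Lip}
|\!|\!|\mathbb N(U)-\mathbb N(U')|\!|\!|\le C(\varrho+|p|)\,\|U-U'\|_{D^2A}.
\end{equation}
Indeed, $\|\pa^{\le2}U\|_A$ and $\|\ep^2\pa^{\le4}U\|$ are bounded by $C\|U\|_{D^2A}$. By (P) and (i), the nonlinear parts of $E_{ab}$ and $\sqrt h\,\nabla^a\Box\tau$ obey such a bound in $\|\cdot\|$, and that of $\sqrt h\,J_1^a$ obeys it in $\|\cdot\|_A$. The second entry of $\mathbb F$ is $\pa_t^{-1}\pa_a(\sqrt h\,J^a)$. The claim follows from (ii), $A/B\le A$ and $|\nu|A/B\le1$.

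Now take an analytic solution of \eqref{Ein} with couplings $\xi_*$, and a point in it. Choose Gaussian coordinates centered there, with $\tau=t$ and $h_{ij}(0)=\delta_{ij}$. Let
\[
U_*:=\big(h_{ij}-\delta_{ij},\ \tfrac14\pa_t^{-2}\sigma\big),
\]
with $\sigma$ taken from \eqref{lim}. By \eqref{lim} and \eqref{Bianchi}, $\mathbb F(U_*)=0$ at $\ep=0$, $\xi=\xi_*$.

Shrinking the unit of length by a factor $r$ replaces $h_{ij}(t,x)$ by $h_{ij}(rt,rx)$, multiplies $\sigma$ and $p$ by $r^2$, and replaces $\ep$ by $\ep/r$. We choose $r$ small, independently of $\ep$ and $\xi$. Then $U_*$ is holomorphic on the polydisc of radius $4/\delta$, and both $U_*$ and $p$ are as small as we wish. By (P) and (iv),
\[
|\!|\!|\mathbb F(U_*)|\!|\!|\le C\big(\ep^2+|\xi-\xi_*|\big).
\]

For $U=U_*+\mathbb Gf$, the equation $\mathbb F(U)=0$ becomes
\[
f=-\mathbb F(U_*)-\mathbb N(U_*+\mathbb Gf)+\mathbb N(U_*).
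\]
By \eqref{Lip} the right side is a contraction on a small ball. Its fixed point obeys $|\!|\!|f|\!|\!|\le2|\!|\!|\mathbb F(U_*)|\!|\!|$. Property (iii) and Cauchy's estimates convert this into bounds on all derivatives, which proves the following.

\begin{result}\label{R2}
Let $\xi_*$ be admissible, and let $(\bg_*,\tau_*)$ be a real-analytic solution of \eqref{Ein} with these couplings. Every point has a neighborhood $V$ and a number $\ep_0>0$ with the following property. Whenever $0<\ep\le\ep_0$ and $|\xi-\xi_*|\le\ep_0$, the full equations \eqref{E} and \eqref{J} have an analytic Riemannian solution $(g,\tau)$ on $V$, and for every $k$
\begin{equation}\label{err}
\|\bg-\bg_*\|_{C^k(V)}+\|\tau-\tau_*\|_{C^k(V)}\le C_k\big(\ep^2+|\xi-\xi_*|\big).
\end{equation}
Neither $V$ nor $C_k$ depends on $\ep$ or $\xi$.
\end{result}

\subsection{Black holes and gravitational waves}

Any analytic vacuum spacetime, with any $\Lambda$, locally solves \eqref{Ein} with $\nu_*=0$ and $\rho=0$. One takes $c\tau_*$ to be the proper time from an analytic spacelike hypersurface. Let $\xi$ differ from $\xi_*$ only by a small $\nu$. Then the spacetime is reproduced with error $O(\ep^2+|\nu|)$, on a region of order $1/\ep$ Planck lengths across. This applies at every regular point of Kerr, including points on the horizon.

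We can also address the question raised in \cite{FMC} about curved backgrounds. Linearize $(E_{ij},\cS)$ with respect to $U$ about any solution from Result~\ref{R2}, and evaluate the full symbol at a point. Let $\varkappa^2:=\omega^2+k^2$, with $1\le\varkappa\le1/\ep$.

By (P) and \eqref{err}, the terms containing $\ep$ have relative size $O(\ep^2\varkappa^2)$, and the terms of lower order have relative size $O(1/\varkappa)$. What remains is block triangular, since $\psi$ then enters only through the term $4\pa_t^3\psi$ in $\cS$. By \eqref{char}, the determinant is a nonzero multiple of
\begin{equation}\label{curved}
\omega^9(\omega^2-c^2k^2)^2\big[(2-3\zeta)\omega^2-\zeta c^2k^2\big]+\varkappa^{15}\,O\big(\varkappa^{-1}+\ep^2\varkappa^2\big).
\end{equation}
The low-momentum dispersion relations of flat space therefore hold between the curvature scale and the Planck scale, with the error shown.

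Finally, the linear waves of \cite{FMC} extend to exact solutions. Set $p=0$, and let $U_1$ be a real transverse trace-free plane wave with $\psi=0$ and
\[
\mu_3\omega^2-\mu_2k^2+\ep^2(\omega^2+k^2)^2/\lambda=0,\qquad |\omega|,|k|\le k_0 .
\]
For an amplitude $a$, \eqref{Lip} gives $|\!|\!|\mathbb F(aU_1)|\!|\!|=O(a^2)$. If $a$ is small, depending on $k_0$ but not on $\ep$, the same contraction yields an exact solution $aU_1+O(a^2)$ on the domain in (iii). Since $k_0$ is arbitrary, this domain can contain any prescribed number of wavelengths.

\section{Solutions with a boundary at infinity}\label{sec:Global}

The solutions above are local, and they are not singled out by a boundary condition. In an asymptotically de Sitter region we can remove both restrictions. We first build a formal series at infinity, then impose the constraints, and finally prove convergence uniformly in $\ep$ and $\nu$.

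\subsection{Background and perturbation}

For $g=dt^2+e^{2N(t)}d\vec x^{\,2}$, put $H:=\dot N$ and $v:=\dot\tau$. Then $R=-6(\dot H+2H^2)$, $G_{tt}=3H^2$ and $\Box\tau=\dot v+3Hv$. After integrations by parts, \eqref{Leps} reduces to
\begin{equation}\label{mini}
e^{3N}\Big[\ep^{-2}(v^2-1)^2+p+9m_vH^2+6\alpha v\dot vH+\nu\dot v^2-9\eta\ep^2\dot H^2\Big],
\end{equation}
where $m_v:=m+(m+\frac23Z)(v^2-1)$. There is an exact solution with $J^a=0$:
\begin{equation}\label{dS}
H=1,\qquad \sigma=\bar\sigma:=6\gamma-3\beta,\qquad v^2=1+\tfrac12\ep^2\bar\sigma,\qquad p=9m_v-\tfrac14\ep^2\bar\sigma^2 .
\end{equation}
It is a hyperbolic space whose effective metric is de Sitter. From now on $v$ and $p$ take these values. This amounts to choosing the unit of length for a given small $P_0$ with the sign of $m$.

Let $\Sigma$ be a closed analytic three-manifold and $z:=e^{-t}$. We seek solutions of the form
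\begin{equation}\label{FG}
g=dt^2+z^{-2}\sum_{n\ge0}q_n(x)z^n,\qquad \tau=vt+\ep^2\sum_{n\ge1}\pi_n(x)z^n ,
\end{equation}
and denote the two sums by $q$ and $\pi$. Traces and the covariant derivative $\mathcal D$ refer to the metric $q_0$, and $u_n:=\operatorname{tr}q_n$.

Covariance under constant rescalings of $x$ implies that in $E^i{}_j$, $E_{tt}$, $zE_{ti}$, $J^t$ and $J^i/z$, each spatial derivative comes with exactly one factor of $z$. There is no other explicit dependence on $z$. The number of spatial derivatives is odd in $zE_{ti}$ and $J^i/z$, and even in the others. Property (P) continues to hold, with $\pi$ in place of $\dot\psi$ and $z\pa_i$ in place of $\pa_i$.

At order $z^n$, the coefficients $q_n$ and $\pi_n$ therefore appear only through the equations for homogeneous perturbations of \eqref{dS}. Put $s:=\ep^2n(n-3)$, $\mathsf h:=-nu_n/6$ and $\mathsf y:=-n\pi_n$. Varying $N$ in \eqref{mini} and linearizing \eqref{J} gives
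\begin{equation}\label{ind}
\begin{aligned}
(E^i{}_i)_n&=(3-n)\Big\{9(m_v+\eta s)\,\mathsf h+\ep^2v\big[3\alpha(3-n)-2\bar\sigma\big]\mathsf y\Big\}+\dots,\\
(J^t)_n&=v(3\alpha n-2\bar\sigma)\,\mathsf h+(4v^2-\nu s)\,\mathsf y+\dots,
\end{aligned}
\end{equation}
where the dots involve only lower coefficients.

The Lagrangian for a homogeneous trace-free perturbation is $\frac14e^{3t}[\mu_v\dot{\hat q}^2+\ep^2(\ddot{\hat q}+\dot{\hat q})^2/\lambda]$, with $\mu_v:=Z+(\beta+\gamma)v^2-6\eta\ep^2$. Hence
\begin{equation}\label{indT}
\hat E_n=\tfrac12n(n-3)\big[\mu_v-(s+2\ep^2)/\lambda\big]\hat q_n+\dots
\end{equation}
The scalar equation reads
\begin{equation}\label{cons}
(3-n)(\sqrt q\,J^t)_n+\pa_i(\sqrt q\,J^i/z)_{n-1}=0 .
\end{equation}

Without the factor $3-n$, the system \eqref{ind} has determinant $9\Delta_\ep(s)$, where
\begin{equation}
\Delta_\ep(s)=(m_v+\eta s)(4v^2-\nu s)+v^2\alpha^2s+\tfrac29\ep^2v^2\bar\sigma(9\alpha-2\bar\sigma).
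\end{equation}
This has the same leading coefficient as \eqref{Delta}, and its other coefficients differ by $O(\ep^2)$. The estimates \eqref{gain} therefore apply to it.

Regarded as polynomials in $n$, $\Delta_\ep$ and the bracket in \eqref{indT} together have at most six zeros $n_j$. They describe the massive modes $z^{n_j}$, and $|n_j|\ge1/(C\ep)$. We call $(\ep,\xi)$ \emph{nonresonant} if
\begin{equation}\label{nonres}
|n-n_j|\ge e^{-|n_j|}\qquad\text{for all $j$ and all integers $n\ge1$}.
\end{equation}

This condition excludes very little. At fixed $\xi$, each $|n_j|$ is a semialgebraic function of $\ep$ that diverges as $\ep\to0$. It is thus monotone for small $\ep$, with slope at least one in modulus. A resonance requires $|n_j|$ to lie within $e^{1-n}$ of an integer $n$. So the resonant values in $(0,\ep_1)$ have measure $O(e^{-1/(C\ep_1)})$.

In the nonresonant case, $E_{ij}=0$ and $\cS=0$ determine $(q_n,\pi_n)$ uniquely for every $n\ne0,3$. There is no source at first order, so $q_1=\pi_1=0$. At third order the coefficients of $q_3$ and $\pi_3$ vanish. The sources vanish too, because an even number of spatial derivatives acting on even-order coefficients produces only even orders. Thus $q_3$ and $\pi_3$ are free at this stage.

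\subsection{Constraints}

By \eqref{prop}, $z^{-4}\sqrt q\,(zE_{ti})$ is independent of $z$. Hence $E_{ti}=0$ if and only if $(zE_{ti})_4=0$. When this holds, $E_{tt}=0$ if and only if $(E_{tt})_3=0$.

By the counting of derivatives and by covariance, $(E_{tt})_3$ is a linear combination of $u_3$ and $\pi_3$. Likewise $(zE_{ti})_4$ is a linear combination of $\mathcal D^j\hat q_{3\,ij}$, $\pa_iu_3$ and $\pa_i\pi_3$. The coefficients are constant on $\Sigma$ and analytic in $(\ep^2,\xi)$.

At $\ep=0$, the coefficient of $\pi_3$ in $(E_{tt})_3$ is $-12$, coming from $\sigma=4\dot\pi$. The momentum constraint of \eqref{ADM} shows that $(zE_{ti})_4$ is then a nonzero multiple of $\mu_3\mathcal D^j\hat q_{3\,ij}+m\,\pa_iu_3$. For small $\ep$, the constraints therefore fix $\pi_3$ as a constant multiple of $u_3$ and require
\begin{equation}\label{T}
\mathcal D^jT_{ij}=0,\qquad T:=\hat q_3+w\,u_3\,q_0,\qquad w=m/\mu_3+O(\ep^2)\neq0 .
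\end{equation}
The free data are the metric $q_0$ and a conserved symmetric tensor $T$. We take both to be analytic.

\subsection{Convergence}

Cover $\Sigma$ by finitely many charts in which the data extend holomorphically to a complex polydisc $\Omega$ of radius at most one, with $q_0$, $q_0^{-1}$ and $T$ bounded. The Nagumo norms $|f|_n:=\sup_\Omega\operatorname{dist}(x,\pa\Omega)^n|f(x)|$ satisfy \cite{Nag}
\[
|ff'|_{n+n'}\le|f|_n|f'|_{n'},\qquad |\pa_if|_{n+1}\le e(n+1)|f|_n .
\]
Set $Y_1:=1$, which accounts for the explicit factors of $z$. For $n\ge2$ define
\[
Y_n:=A_n\big(n^2|q_n|_n+n|\pi_n|_n\big),\qquad
\Phi_n:=\sum_{k\ge2}C^k\sum_{i_1+\dots+i_k=n}Y_{i_1}\cdots Y_{i_k}.
\]

Every term omitted in \eqref{ind} and \eqref{indT} is a product of at least two factors of positive order in $z$. By (P), the omitted terms in $E^i{}_j$ and in $\nabla^t\Box\tau$ are bounded by $\Phi_n$, for a suitable $C$. Those in $J^t_1$ are bounded by $\Phi_n/A_n$, because $J_1$ contains only the lower derivatives and $A$ is submultiplicative. The divergence in \eqref{cons} costs a factor $en$, which is compensated by $3-n$. So for $n\ge4$, the sources in the two rows of \eqref{ind} are at most $C\Phi_n$ and $C(B_n/A_n)\Phi_n$.

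Next, each factor $1-b\,\ep^2n(n-3)$ of the determinants can be written as $(1-n/n_+)(1-n/n_-)$, with $|n_\pm|\asymp1/(\ep|b|^{1/2})$. Define
\[
\vartheta_n:=\prod_j\frac{|n-n_j|}{n+|n_j|}\le1 .
\]
By \eqref{gain}, $|\Delta_\ep|\ge\vartheta_nA_nB_n/C$, and the bracket in \eqref{indT} is at least $\vartheta_nA_n/C$ in modulus.

In the unknowns $(n\mathsf h,\mathsf y)$, both entries in the first row of \eqref{ind} are $O(A_n)$. The entries in the second row are $O(1)$ and $O(B_n)$. Cramer's rule then gives
\begin{equation}\label{rec}
Y_n\le\Phi_n/\vartheta_n ,
\end{equation}
after enlarging $C$. A further enlargement covers $n=2,3$.

Iterating \eqref{rec} bounds $Y_n$ by a sum over rooted plane trees with $n$ leaves, in which every internal vertex has at least two children. There are fewer than $6^n$ such trees, each with at most $2n$ edges. An edge contributes a factor $C$. An internal vertex of size $i$, meaning that it has $i$ leaves below it, contributes $1/\vartheta_i$.

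Following Siegel, we bound the product of the divisors for one root $n_j$ at a time. Put $\mathsf N:=|n_j|$, and call a vertex critical if its size lies in $(2\mathsf N/3,\,4\mathsf N/3)$. Any other internal vertex contributes at most $7$.

Two critical vertices with disjoint sets of leaves cannot lie below a third, since their sizes add up to more than $4\mathsf N/3$. The critical vertices therefore form chains, and there are at most $3n/(2\mathsf N)$ of these. The sizes within a chain are distinct.

Order the integers in the critical interval by their distance from $n_j$. The nearest is at distance at least $e^{-\mathsf N}$ by \eqref{nonres}, and the $k$-th after it is at distance at least $k/2$. One chain thus contributes at most
\[
\frac{7\mathsf N}{3}\,e^{\mathsf N}\,\max_k\frac{(14\mathsf N/3)^k}{k!}\le e^{8\mathsf N}.
\]
Each root contributes at most $(7e^{12})^n$ to a tree. It follows that
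\begin{equation}\label{conv}
Y_n\le C^n ,
\end{equation}
with $C$ independent of $\ep$ and $\xi$. The series \eqref{FG} converge for $|z|\le z_0$, with $z_0$ independent of $\ep$ and $\xi$. The same proof applies at $\ep=0$, where there are no massive roots and the series solve \eqref{Ein}.

It remains to compare with the limit. Fix $n$ and a small $\ep_1$, and let $\ep$ and $\xi$ be complex, with $|\ep|n\le\ep_1$ and $|\xi-\xi_*|\le\ep_1$. Then every $|n_j|\ge2n$, so no divisor up to order $n$ is small. On this domain $q_n$ is holomorphic in $(\ep^2,\xi)$ and obeys \eqref{conv}. The Schwarz lemma gives
\[
|q_n(\ep,\xi)-q_n(0,\xi_*)|_n\le C^n\big(n^2\ep^2+|\xi-\xi_*|\big).
\]
For real nonresonant parameters with $\ep n>\ep_1$, the same inequality follows directly from \eqref{conv}. Summing over $n\ge2$, with $z_0$ decreased if necessary, we arrive at the following.

\begin{result}\label{R3}
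Let $\xi_*$ be admissible. On a closed analytic three-manifold $\Sigma$, let $q_0$ be an analytic metric and $T$ an analytic conserved symmetric tensor. There are $t_0$ and $\ep_0>0$ with the following property. For all nonresonant $(\ep,\xi)$ with $0<\ep\le\ep_0$ and $|\xi-\xi_*|\le\ep_0$, and with $p$ given by \eqref{dS}, the full field equations have exactly one solution of the form \eqref{FG} with these data. It exists on all of $[t_0,\infty)\times\Sigma$, and for every $k$
\[
\|q-q_*\|_{C^k(\Sigma)}\le C_k\big(\ep^2+|\xi-\xi_*|\big)e^{-2t},\qquad \|\tau-vt\|_{C^k(\Sigma)}\le C_k\,\ep^2e^{-2t}.
\]
Here $-c_*^2dt^2+e^{2t}q_*$ is the solution of \eqref{Ein} with couplings $\xi_*$ and the same data.
\end{result}

For $\nu_*=0$, the Hamiltonian constraint gives $\rho=-3u_3z^3/c^2$ at leading order, and $\rho\sqrt h$ is conserved. The limit is therefore a vacuum solution exactly when $T$ is trace-free. In that case $(q_0,T)$ are the Starobinsky--Fefferman--Graham data of a general analytic asymptotically de Sitter vacuum spacetime \cite{Sta,FG,Ren}. No smallness of the data is assumed.

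\section{Summary and Discussion}\label{sec:Disc}

We have shown that the Euclidean theory \eqref{L} reproduces nonlinear Lorentzian gravity at long distances. Limits of its solutions obey \eqref{Ein}, and every analytic solution of \eqref{Ein} is locally such a limit. For small $\nu$, this includes every analytic vacuum spacetime up to an error $O(\ep^2+|\nu|)$, even in theories whose Lagrangian is bounded below. The Lorentzian tensor modes of \cite{FMC} extend to exact solutions, and their dispersion relation holds on the curved backgrounds constructed here.

Result~\ref{R3} also gives a nonlinear form to the suggestion that boundary conditions control the massive modes. Once $q$ and $\pi$ are required to be analytic in $z$ at infinity, those modes carry no free data. What remains is exactly the data of the Lorentzian limit.

The coupling $\nu$ does not decouple at long distances. It multiplies a four-derivative term in \eqref{L}, but it survives in \eqref{Ein} as $\zeta$. The region $\mu_7>0$ favored in \cite{FMC} is $\zeta>2/3$. Our results cover that region, but the limit there is far from general relativity. Einstein gravity requires $|\zeta|\ll1$, and for small $\zeta>0$ the massless scalar is a slow version of the ghost found in \cite{FMC}. Our construction does not remove that mode.

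These are existence and convergence results for analytic fields, and they do not establish stability. The region in Result~\ref{R2} is macroscopic, but it may be a small fraction of the radius of analyticity, so we have not constructed a complete black hole exterior. Result~\ref{R3} covers only sufficiently late times. Natural next steps are to treat smooth data, to join the late-time solutions to the signature-changing regions of \cite{FMU}, and to include matter, whose effective metric must agree with \eqref{eff} for Lorentz invariance to emerge.

\end{document}
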